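\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ad}{ad}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\goa}{\mathfrak a}
\newcommand{\goc}{\mathfrak c}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gon}{\mathfrak n}
\newcommand{\got}{\mathfrak t}
\newcommand{\Wfc}{W_{\!f\!c}}
\newcommand{\done}{\hfill$\bigtriangleup$\medskip}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
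\renewcommand{\leq}{\leqslant}

\title[Fully commutative elements in Kac--Moody type]{Fully commutative elements and nilpotent orbits in Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Fan--Stembridge and of Gandini, an element $w$ of a finite Weyl group not of type $G_2$ is fully commutative exactly when its inversions define a spherical nilpotent orbit. Equivalently, the orbit does not degenerate to the sum of two adjacent simple root vectors. We prove this last form of the theorem for all affine Kac--Moody algebras, twisted or not, and for all symmetrizable Kac--Moody algebras without triple bonds. It follows that the fully commutative elements of these infinite Weyl groups form a union of Steinberg cells, when the cells are defined by the adjoint action of the Kac--Moody group.
\end{abstract}

\maketitle

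\section{Introduction}

Let $\gog = \gon^- \oplus \got \oplus \gon$ be a complex symmetrizable Kac--Moody algebra. Let $G$ be the corresponding minimal Kac--Moody group, with standard torus $T$ and opposite Borel subgroups $B = TU$ and $B^- = TU^-$. We write $g.x$ for the adjoint action. Let $W$ be the Weyl group, with length function $\ell$ and Bruhat order $\leq$, and let $\Phi = \Phi^+ \cup \Phi^-$ be the set of real roots. We fix a root vector $e_\alpha$ for each $\alpha \in \Phi$, and we write $x_\alpha$ for the coefficient of $e_\alpha$ in $x \in \gog$. The simple root of a simple reflection $s$ is denoted by $\alpha_s$.

For simple reflections $s,t$, let $m(s,t)$ be the order of $st$. We call $s$ and $t$ \textit{adjacent} if $m(s,t) \geq 3$, and we speak of a \textit{triple bond} if $m(s,t) = 6$. If $m(s,t)$ is finite, $w_{st}$ denotes the longest element of $\langle s,t \rangle$. Following Stembridge \cite{St}, an element $w \in W$ is \textit{fully commutative} if it has no length-additive factorization $w = w_1 w_{st} w_2$ with $s,t$ adjacent. We denote the set of such elements by $\Wfc$. To every $w \in W$ we attach its set of inversions and a finite-dimensional subalgebra of $\gon$:
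\[
\Phi(w) = \Phi^+ \cap w\Phi^-, \qquad \qquad \goa_w = \bigoplus_{\alpha \in \Phi(w)} \gog_\alpha = \gon \cap w.\gon^-.
\]

Suppose for a moment that $\gog$ is simple and finite-dimensional. Then $\overline{G.\goa_w}$ is the closure of a nilpotent orbit $\calO_w$. Outside type $G_2$, the orbit $\calO_w$ is spherical if and only if $w \in \Wfc$. This is due to Fan and Stembridge \cite{FS} in the simply laced case and to Gandini \cite{Ga} in the doubly laced case. In particular, $\Wfc$ is a union of fibers of the map $w \mapsto \calO_w$.

Less is known when $W$ is infinite. Gandini \cite{Ga} treats the finitely many elements of an affine Weyl group which Cellini and Papi \cite{CP0} attach to the ad-nilpotent ideals of a Borel subalgebra. Fan and Stembridge \cite{FS} consider all the elements of a simply laced affine Weyl group, using nilpotent orbits of the underlying finite-dimensional Lie algebra. They find that $\Wfc$ is still a union of fibers in affine type $A$, but not in affine types $D$ and $E$. The purpose of this paper is to show that the theorem does extend, to all affine types and to most indefinite ones, if one uses the orbits of the Kac--Moody group itself.

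The form of sphericality that we extend comes from Panyushev's description of the minimal non-spherical orbits \cite{Pa2}. In a finite-dimensional simple Lie algebra not of type $G_2$, a nilpotent orbit is spherical if and only if its closure contains no element $e_{\alpha_s} + e_{\alpha_t}$ with $s,t$ adjacent (see Section \ref{ssec:finite}). For arbitrary $\gog$, set
\[
\overline{G.\goa_w} = \bigcup_X \overline{X.\goa_w},
\]
where $X$ runs over the finite-dimensional subvarieties of $G$. In finite type this is the usual closure. We say that $\goa_w$ is \textit{of spherical type} if $\overline{G.\goa_w}$ contains no element $e_{\alpha_s} + e_{\alpha_t}$ with $s,t$ adjacent.

Our results hold under the following assumption:
\begin{equation} \label{eq:hyp} \tag{$*$}
\text{$\gog$ has no triple bond, or $\gog$ is indecomposable of finite or affine type.}
\end{equation}
Bonds with $m(s,t) = \infty$ are allowed, and the shape of the Dynkin diagram is not restricted. The main result is the following.

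\begin{theorem} \label{thm:main}
Assume \eqref{eq:hyp} and let $w \in W$. The following are equivalent.
\begin{itemize}
\item[i)] $w$ is fully commutative.
\item[ii)] $\goa_w$ is of spherical type.
\item[iii)] For every $x \in \overline{G.\goa_w} \cap \gon$, the simple roots $\alpha$ with $x_\alpha \neq 0$ are pairwise orthogonal.
\end{itemize}
\end{theorem}

For finite types other than $G_2$, this is the theorem of \cite{FS} and \cite{Ga}. In type $G_2$ spherical type means that $\calO_w$ is not regular, so our statement differs from the one proved for that type in \cite{Ga}.

Call \textit{Steinberg cells} the fibers of the map $w \mapsto \overline{G.\goa_w}$. In finite type they are the usual two-sided Steinberg cells, translated by the longest element.

\begin{corollary} \label{cor:cells}
Assume \eqref{eq:hyp} and set $\calS = \bigcup_{w \in \Wfc} \overline{G.\goa_w}$. For every $v \in W$ the intersection $\calS \cap \goa_v$ is closed in $\goa_v$, and it equals $\goa_v$ if and only if $v \in \Wfc$. In particular, $\Wfc$ is a union of Steinberg cells.
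\end{corollary}

The analogous statement for Kazhdan--Lusztig cells is false already in type $D_4$, see \cite{GL1}.

For loop algebras, Theorem \ref{thm:main} also produces spherical orbits in the usual sense.

\begin{corollary} \label{cor:loop}
Let $\gog$ be the untwisted affine algebra of a simple Lie algebra $\mathring\gog$ not of type $G_2$, with fundamental imaginary root $\delta$. If $w \in \Wfc$ and $k \in \mZ$, then every element of
\[
\goc_k(w) = \bigoplus_{\alpha + k\delta \in \Phi(w)} \mathring\gog_\alpha
\]
lies in a spherical nilpotent orbit of $\mathring\gog$.
\end{corollary}

Outside type $G_2$, this contains the difficult implication of both main theorems of \cite{Ga}. For the first one, take $k=0$ and $w$ in the finite Weyl group. For the second one, take $k=1$ and let $w$ be the element attached to an ad-nilpotent ideal, so that $\goc_1(w)$ is the opposite of that ideal. (Our $\Phi(w)$ is the set denoted by $\Phi(w^{-1})$ in \cite{Ga}.)

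The proofs in \cite{FS} and \cite{Ga} consist in showing that $(\ad x)^4 = 0$ for $x \in \goa_w$. This identity fails in affine type (Example \ref{ex:D4}), so we argue differently. We work in the Steinberg variety of $G$ and show that a minimal counterexample would force certain linear relations among inversions. We then rule out these relations by convexity. Only this second step uses \eqref{eq:hyp}. We have not been able to carry it out for indefinite diagrams with a triple bond, and we leave that case open.

The paper is organized as follows. In Section \ref{sec:general} we deduce the results above from a stability property in the Steinberg variety, Theorem \ref{thm:key}. This property is proved in Section \ref{sec:proof} when there are no triple bonds. The three remaining diagrams are treated in Section \ref{sec:G2}.

\section{Fully commutative elements and the Steinberg variety} \label{sec:general}

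We use the same letter for an element of $W$ and for a representative in $G$. Let $U_\alpha$ be the root subgroup of $\alpha \in \Phi$, and set $P_s = B \cup BsB$. Let $(.,.)$ be the standard invariant form on the real span of the roots, and set $\langle \alpha, \beta \rangle = 2(\alpha,\beta)/(\beta,\beta)$ for $\alpha, \beta \in \Phi$.

We need the following standard facts, see \cite[Chapters VI and VII]{Ku}. Convenient summaries are in \cite[Section 2]{BH} and \cite[Section 2]{Wi}.

\begin{itemize}
\item[(K1)] $G$ is an ind-group acting algebraically on $\gog$, and $G = \bigsqcup BwB = \bigsqcup BwB^-$. The quotients $G/B$ and $G/B^-$ are ind-projective, and the quotient maps have local sections. There is an anti-involution $\tau$ of $G$ and of $\gog$ which fixes $T$ and exchanges $U$ and $U^-$.
\item[(K2)] For $y \in W$, set $C_y = (U^- \cap yUy^{-1})y \cong \prod_{\rho \in \Phi(y)} U_{-\rho}$. Then multiplication $(U \cap yUy^{-1}) \times C_y \times B^- \to G$ is an open embedding, whose image contains $ByB^-$.
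\item[(K3)] The open Richardson variety $C_y \cap BwB^-$ is non-empty if and only if $w \leq y$. In that case it is irreducible of dimension $\ell(y) - \ell(w)$.
\end{itemize}

The \textit{Steinberg variety} is
\[
Z = \{(g,x) \in G \times \gon \; | \; g^{-1}.x \in \gon^-\}.
\]
For $k \in G$ we write $k(g,x) = (kg,k.x)$. This defines an action of $B$ on $Z$, and $B^-$ acts by right multiplication on $g$. Let $Z_w$ be the part of $Z$ over $BwB^-$. Every $B \times B^-$-orbit in $Z_w$ meets $\{w\} \times \goa_w$.

Let $E_y$ be the part of $Z$ over $C_y$. The roots occurring in $U^- y.\gon^-$ have height bounded above, so $E_y$ is a finite-dimensional affine variety. The intersection $E_y \cap Z_w$ is a vector bundle of rank $\ell(w)$ over $C_y \cap BwB^-$. Over the open set of (K2), the ind-variety $Z$ is the product of $U \cap yUy^{-1}$, $E_y$ and $B^-$. Therefore $E_y \cap \overline{Z_w}$ is the closure of $E_y \cap Z_w$, and by (K3)
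\begin{equation} \label{eq:dim}
\begin{gathered}
E_y \cap \overline{Z_w} \text{ is irreducible of dimension } \ell(y) \text{ if } w \leq y, \\
\text{and it is empty otherwise.}
\end{gathered}
\end{equation}
In particular the family of the $\overline{Z_w}$ is locally finite. Set
\[
F = \bigcup_{w \in \Wfc} \overline{Z_w}, \qquad \qquad F_v = \{x \in \goa_v \; | \; (v,x) \in F\}.
\]
Then $F$ is closed and $B \times B^-$-stable, and $F_v$ is a closed $T$-stable cone in $\goa_v$.

The formula $\iota(g,x) = (\tau(g), \tau(g).\tau(x))$ defines an involution of $Z$. It maps $Z_w$ to $Z_{w^{-1}}$, so it preserves $F$. For $\rho \in \Phi(w)$, it maps $\{w\} \times \gog_\rho$ to $\{w^{-1}\} \times \gog_{-w^{-1}\rho}$.

\begin{lemma} \label{lem:adjacent}
If $s,t$ are adjacent and $(g,x) \in F$, then $x_{\alpha_s} x_{\alpha_t} = 0$.
\end{lemma}

\begin{proof}
The action of $B$ on $\gon$ rescales the coordinate $x_{\alpha_s}$. Hence this coordinate vanishes on $\overline{Z_w}$ unless $\alpha_s \in \Phi(w)$. If $\Phi(w)$ contains both $\alpha_s$ and $\alpha_t$, then $m(s,t)$ is finite and $w$ begins with $w_{st}$, so $w \notin \Wfc$.
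\end{proof}

All our results will be derived from the following theorem.

\begin{theorem} \label{thm:key}
Assume \eqref{eq:hyp}. Let $p = (g,x) \in F$, and let $s$ be a simple reflection such that $x_{\alpha_s} = 0$. Then $P_s \, p \subset F$.
\end{theorem}

\subsection{Orbit closures and Steinberg cells}

\begin{proposition} \label{prop:closure}
Assume \eqref{eq:hyp}.
\begin{itemize}
\item[i)] If $(g,x) \in F$, $k \in G$ and $(g',k.x) \in Z$, then $(g',k.x) \in F$.
\item[ii)] For $w \in W$, we have $\overline{G.\goa_w} = \{k.x \; | \; k \in G, \ (g,x) \in \overline{Z_w}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
i) We first show that $k(g,x) \in F$. By the Bruhat decomposition we may assume that $k \in W$, and we use induction on $\ell(k)$. If $ks < k$, then $k\alpha_s \in \Phi^-$, so $k.x \in \gon$ implies $x_{\alpha_s} = 0$. Hence $s(g,x) \in F$ by Theorem \ref{thm:key}, and the inductive hypothesis applies to $ks$.

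Next, $\iota(g',k.x)$ is the translate of $\iota(kg,k.x) \in F$ by $\tau(g')\tau(kg)^{-1}$. By the first step it lies in $F$, hence so does $(g',k.x)$.

ii) Let $x \in \overline{X.\goa_w}$. There are a smooth pointed curve $(\Sigma,0)$, a morphism $\sigma \mapsto x(\sigma)$ from $\Sigma$ to $\gog$ with $x(0) = x$, and a morphism $g : \Sigma \setminus \{0\} \to X$ with $x(\sigma) \in g(\sigma).\goa_w$. By (K1) the maps $\sigma \mapsto g(\sigma)B$ and $\sigma \mapsto g(\sigma)wB^-$ extend to $\Sigma$, and near $0$ they lift to morphisms $k$ and $k'$ with values in $G$. The point $(k(\sigma)^{-1}k'(\sigma), k(\sigma)^{-1}.x(\sigma))$ lies in $Z_w$ for $\sigma \neq 0$. Hence it lies in $\overline{Z_w}$ for $\sigma = 0$, which proves one inclusion.

For the other one, it is enough to consider $(g,x) \in E_y \cap \overline{Z_w}$. Let $X_1 \subset X_2 \subset \ldots$ be subvarieties exhausting $G$. The irreducible variety $E_y \cap Z_w$ is the union of the constructible subsets on which the second coordinate lies in $X_i.\goa_w$. One of them is dense, because $\mC$ is uncountable. Thus $x \in \overline{X_i.\goa_w}$ for some $i$.
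\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w \in \Wfc$ and $x \in \overline{G.\goa_w} \cap \gon$. By Proposition \ref{prop:closure} ii) we have $x = k.x'$ with $(g,x') \in F$. Then $(kg,x) \in Z$, hence $(kg,x) \in F$ by Proposition \ref{prop:closure} i). Now Lemma \ref{lem:adjacent} gives iii). Clearly iii) implies ii). Finally, if $w = w_1 w_{st} w_2$ is length-additive with $s,t$ adjacent, then $w_1.(e_{\alpha_s} + e_{\alpha_t}) \in \goa_w$. Thus ii) implies i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cells}]
Proposition \ref{prop:closure} shows that $\calS \cap \goa_v = F_v$, which is closed. If $v \in \Wfc$, then $\goa_v \subset \calS$ by definition. Otherwise $\goa_v$ contains a conjugate of some $e_{\alpha_s} + e_{\alpha_t}$ with $s,t$ adjacent, and this element is not in $\calS$ by Theorem \ref{thm:main}.
\end{proof}

\subsection{Spherical orbits in finite and affine type} \label{ssec:finite}

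Let $\mathring\gog$ be a finite-dimensional simple Lie algebra not of type $G_2$. By \cite{Pa1}, the orbit of a nilpotent element $x$ is spherical if and only if $(\ad x)^4 = 0$. The criterion quoted in the introduction can be read off from this and from the closure order.

Indeed, $e_{\alpha_s} + e_{\alpha_t}$ is regular in a Levi subalgebra of type $A_2$ or $B_2$ when $s,t$ are adjacent, so it does not satisfy the identity. Conversely, the partition of a non-spherical orbit dominates $(3,1,\ldots,1)$ in type $A$, dominates $(3,3,1,\ldots,1)$ in $\mathfrak{so}_N$ with $N \geq 7$, and dominates $(3,3,1,\ldots,1)$ or $(4,1,\ldots,1)$ in type $C$. In types $E$ and $F$, every non-spherical orbit lies above the orbit $A_2$ or the orbit $\tilde A_2$. Each orbit in this list contains some $e_{\alpha_s} + e_{\alpha_t}$ with $s,t$ adjacent.

We also record two facts about the roots of $\gog$.

\begin{remark} \label{rem:roots}
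\begin{itemize}
\item[i)] Suppose that $\gog$ has no triple bond. Let $\alpha, \beta \in \Phi$ span a positive definite plane, with $(\alpha,\beta) < 0$. Their reflections generate a finite group, which is conjugate into a finite standard parabolic subgroup. The roots in the plane therefore form a system of type $A_2$ or $B_2$ with base $\{\alpha,\beta\}$, and this pair is $W$-conjugate to a pair of simple roots. See \cite[Chap.~V, \S 4, Exercise 2 and Chap.~VI, \S 1.7]{Bou}.
\item[ii)] Suppose that $\gog$ is affine. No positive combination of elements of $\Phi(w)$ is a multiple of $\delta$, because $w^{-1}\delta = \delta$. Hence the images of these roots modulo $\delta$ lie in an open half-space.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:loop}]
The elements of $\goc_k(w)$ are nilpotent by Remark \ref{rem:roots} ii). Suppose that the orbit of one of them is not spherical. Then its closure contains $e_\alpha + e_\beta$ for two non-orthogonal simple roots $\alpha,\beta$ of $\mathring\gog$. If $q$ is the loop variable, then $\goc_k(w) \otimes q^k \subset \goa_w$, so $(e_\alpha + e_\beta) \otimes q^k \in \overline{G.\goa_w}$. By Remark \ref{rem:roots} i), applied to $\alpha + k\delta$ and $\beta + k\delta$, this element is conjugate to some $e_{\alpha_s} + e_{\alpha_t}$ with $s,t$ adjacent. This contradicts Theorem \ref{thm:main}.
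\end{proof}

\begin{example} \label{ex:D4}
Let $\gog$ be of type $D_4^{(1)}$, with central node $2$. Let $w = s_0s_1s_3s_4$ and $x = e_{\alpha_0} + e_{\alpha_1} + e_{\alpha_3} + e_{\alpha_4} \in \goa_w$. Then $w \in \Wfc$, but $(\ad x)^4 \neq 0$, and the value of $x$ at $q = 1$ lies in the non-spherical orbit of $x' = e_{\alpha_1} + e_{\alpha_2}$. Nevertheless $\goa_w$ is of spherical type. One can see the difference between $x$ and $x'$ with the $\mC[q^{\pm 1}]$-valued Killing form of the loop algebra. The quadratic form defined by $(\ad x')^4$ is the square of a linear form, whereas the one defined by $(\ad x)^4$ is $q$ times such a square.
\end{example}

\section{Proof of Theorem \ref{thm:key}} \label{sec:proof}

We begin with some terminology. All factorizations in $W$ are understood to be length-additive. If $w = w_1 v w_2$, we call $v$ a \textit{factor} of $w$, and we regard the inversions of $v$ as inversions of $w$ through the inclusion $w_1\Phi(v) \subset \Phi(w)$.

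A reduced expression $w = s_1 \cdots s_l$ orders $\Phi(w)$, the $i$-th root being $s_1 \cdots s_{i-1}\alpha_{s_i}$. The possible first roots are the simple roots in $\Phi(w)$. The isometry $\rho \mapsto -w^{-1}\rho$ maps $\Phi(w)$ onto $\Phi(w^{-1})$ and reverses these orders. We use it whenever we exchange left and right by symmetry.

A \textit{braid factorization} of $w$ is a factorization $w = w_1 w_{st} w_2$ with $s,t$ adjacent. It comes with the following objects.
\begin{itemize}
\item[$\bullet$] Its \textit{braid pair} is $\{\alpha,\beta\} = \{w_1\alpha_s, w_1\alpha_t\}$, and its \textit{braid segment} is the closed segment $[\alpha,\beta]$. The only roots on this segment are $\alpha$ and $\beta$.
\item[$\bullet$] Its \textit{braid vectors} are the elements $ae_\alpha + be_\beta$ with $ab \neq 0$. They form one $T$-orbit.
\item[$\bullet$] A \textit{left end} is the first root of a reduced expression of the factor $w_1$, and a \textit{right end} is the last root of a reduced expression of the factor $w_2$. For an end $\gamma$, we denote by $w^\gamma$ the factor of $w$ obtained by deleting the corresponding letter. Its inversion set is $\Phi(w) \setminus \{\gamma\}$, and it still has $\{\alpha,\beta\}$ as a braid pair.
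\end{itemize}
In the simply laced case, braid pairs correspond to the contractible triples of Green and Losonczy \cite{GL2}.

\subsection{A minimal counterexample}

In this subsection $\gog$ is an arbitrary symmetrizable Kac--Moody algebra. The next proposition is the geometric core of the proof. It starts from the familiar operation of sweeping out a divisor with a minimal parabolic subgroup, as in \cite{KL} and \cite{Jo}.

\begin{proposition} \label{prop:minimal}
Suppose that the conclusion of Theorem \ref{thm:key} fails. Then there are $y \in W$ and a non-empty set $\calB$ of braid pairs of $y$ such that every braid factorization $y = y_1 w_{st} y_2$ with braid pair in $\calB$ has the following properties.
\begin{itemize}
\item[a)] $y_1 \neq 1$ and $y_2 \neq 1$.
\item[b)] For every end $\gamma$, all the braid pairs of $y^\gamma$ belong to $\calB$.
\item[c)] For every end $\gamma$, the braid segments of $y^\gamma$ have a common point $z_\gamma$ of the form
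\begin{equation} \label{eq:excess}
z_\gamma = \sum_{\rho \in \Phi(y)} m_\rho \, \rho, \qquad m_\rho \geq 0, \qquad \sum_{\rho} m_\rho > 1.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $sv > v$ and set $V = U_{-\alpha_s}$. The subspace $\gon_s = \{x \in \gon \; | \; x_{\alpha_s} = 0\}$ is $P_s$-stable, and we have $\goa_v = \gon_s \cap v.\gon^-$ and $s.\goa_v = \gon_s \cap \goa_{sv}$. Since $V \subset vU^-v^{-1}$, the group $V$ acts on $\goa_v$.

For $x \in \goa_v$, call $P_s(v,x)$ the \textit{line} of $x$. Since $P_s = BV \cup Bs$, up to the action of $B \times B^-$ its points are
\begin{equation} \label{eq:line}
(v,u.x) \ \text{ with } u \in V, \qquad \text{and} \qquad (sv,s.x).
\end{equation}
Every point of $Z^0 = Z \cap (G \times \gon_s)$ is $B \times B^-$-conjugate to a point on such a line, for some $v$. The image of $V$ is dense in $B \backslash P_s \cong \mathbb P^1$. So, for $p \in Z^0$, a closed $B$-stable set which contains $Vp$ also contains $P_s\,p$. In particular, the line of $x \in \goa_v$ lies in $\overline{Z_v}$.

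Call $(v,s)$ \textit{critical} if $sv > v$ and the line of some $x \in \goa_v$ meets $F$ without being contained in it. In this case $v \notin \Wfc$. Critical pairs exist by assumption. Let $n$ be the least length of an element $v$ in a critical pair.

\begin{claim} \label{claim:short}
\textit{If $\ell(w) \leq n$, then $F_w$ contains no braid vector of $w$.}
\end{claim}

Let $x$ be a braid vector of $w = w_1 w_{st} w_2$, and use induction on $\ell(w_1)$. If $w_1 = 1$, apply Lemma \ref{lem:adjacent}. Otherwise let $r$ be a first letter of $w_1$. Then $x = r.x'$ for a braid vector $x'$ of $rw$, and $x' \notin F_{rw}$ by induction. The pair $(rw,r)$ is not critical, so the line of $x'$ misses $F$. Hence $x \notin F_w$.
\done

In the next three claims $(v,s)$ is any critical pair with $\ell(v) = n$, and $y = sv$. Set $L_w = E_y \cap \overline{Z_w}$ and $E^0 = E_y \cap Z^0$. The group $V$ acts on $E^0$, because $V \subset U^- \cap yUy^{-1}$. By the description of the lines, $E^0$ is the union of the $L_{v'}$ with $v' \leq y$ and $sv' > v'$. These conditions imply $v' \leq v$. Set $D = \{y\} \times s.\goa_v$. The closed subvariety $VD \cong V \times D$ of $L_v$ has dimension $\ell(y)$, so $L_v = VD$ by \eqref{eq:dim}.

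Call a \textit{piece} any irreducible component of some $L_w \cap E^0$ with $w \in \Wfc$. The pieces cover $F \cap E^0$, and they have dimension at least $\ell(y) - 1$. Say that a piece $Y$ is \textit{bad} if $VY \not\subset F$.

\begin{claim} \label{claim:bad}
\textit{Bad pieces exist, and each bad piece $Y$ satisfies $\overline{VY} = L_v$. The line of every $x \in \goa_v$ meets $F$.}
\end{claim}

Since $(v,s)$ is critical, there is a point $p \in F \cap Z^0$ in $Z_v \cup Z_y$ with $P_s\,p \not\subset F$. Acting with $B \times B^-$, we may assume that $p \in E^0$. Then $Vp \not\subset F$, so every piece through $p$ is bad.

Let $Y$ be a bad piece. Then $\overline{VY}$ is irreducible and strictly larger than $Y$. By \eqref{eq:dim} it is therefore a component $L_{v'}$ of $E^0$. The set $P_s(F \cap Z^0)$ is $B \times B^-$-stable, and it is closed because $B \backslash P_s$ is complete. It contains $L_{v'}$, hence it contains $Z_{v'}$. So the line of every $x \in \goa_{v'}$ meets $F$. Not all these lines lie in $F$, since $L_{v'} \not\subset F$. Thus $(v',s)$ is critical, and $v' = v$ by minimality.
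\done

\begin{claim} \label{claim:up}
\textit{If $x$ is a braid vector of $v$, then $s.x \in F_y$.}
\end{claim}

All the roots in the plane of a braid pair of $v$ lie in $\pm\Phi(v)$, so $\alpha_s$ is not in this plane. Hence some cocharacter of $T$ fixes $x$ and contracts $V$. If $u.x \in F_v$ with $u \in V$, then in the limit $x \in F_v$, against Claim \ref{claim:short}. The line of $x$ meets $F$, so by \eqref{eq:line} we get $(y,s.x) \in F$.
\done

\begin{claim} \label{claim:relation}
\textit{The braid segments of the factor $v$ of $y$ have a common point of the form \eqref{eq:excess}.}
\end{claim}

Let $T$ act on $E_y$ by conjugation on $C_y y^{-1}$ and on $\gon$, and let $\mC^*$ act by scaling $\gon$. All the $L_w$ are stable under $T \times \mC^*$. We normalize weights so that the function $x_\rho$ has weight $\rho$ and degree $1$. The coordinates of $C_y$ then have degree $0$ and weights $-\rho$, with $\rho \in \Phi(y)$.

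We identify $\goa_v$ with $D$ by means of $s$. The coordinates on $\goa_v$ become the $x_\rho$ with $\rho \in \Phi(y) \setminus \{\alpha_s\}$, and $V$ acts on $\goa_v$ as $U_{\alpha_s}$.

Suppose that $f$ is a polynomial on $\goa_v$ of weight $\mu$ and degree $d > 0$, whose zero set lies in $F_v$. By Claim \ref{claim:short}, for every braid pair $\{\alpha,\beta\}$ of $v$ the polynomial $f$ has a monomial in $x_\alpha$ and $x_\beta$ alone. So $\mu/d$ lies on all the braid segments of $v$. It is thus enough to find such an $f$ for which $\mu$ is a sum of more than $d$ elements of $\Phi(y)$, with repetitions allowed.

By Claim \ref{claim:short} we have $F_v \neq \goa_v$. Let $f_0$ be the product of the equations of its components of codimension one, with $f_0 = 1$ if there are none. Suppose first that $f_0$ is not $V$-invariant, and let $\mu$ and $d$ be its weight and degree. Its derivative along $\ad e_{\alpha_s}$ is a non-zero polynomial of weight $\mu - \alpha_s$ and degree $d$. Hence $\mu$ is a sum of $d+1$ elements of $\Phi(y)$, as required.

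Suppose now that $f_0$ is $V$-invariant. Then $V.F_v$ is not dense in $\goa_v$. If $u \in V$ and $u \neq 1$, then $us \in BV$, so $u(y,s.x)$ is conjugate to a point $(v,u'.x)$ with $u' \in V$. For generic $x$, none of these points is in $F$. By Claim \ref{claim:bad} every bad piece dominates $D$ under the projection $L_v = V \times D \to D$. It follows that $D$ is the only bad piece.

Choose $w \in \Wfc$ such that $D$ is a component of $L_w \cap E^0$, and let $K$ be the union of the other components. They are not bad, so $P_s K \subset F$. Under our identification, this gives $K \cap D \subset F_v$.

The function $x_{\alpha_s}$ is non-zero on $L_w$. Since $y \notin \Wfc$ we have $w \neq y$, so some coordinate $c$ of $C_y$ is also non-zero on $L_w$. Let $-\rho$ be its weight. Both functions vanish on $D$.

Let $\nu : \widetilde L \to L_w$ be the normalization. For a prime divisor of $\widetilde L$ lying over $D$, let $a > 0$ and $b > 0$ be the orders of $x_{\alpha_s}$ and of $c$ along it. Choose such a divisor $\widetilde D$ with $b/a$ minimal. Then $c^a/x_{\alpha_s}^b$ has no pole along any divisor over $D$. By normality it is regular outside $\nu^{-1}(K)$, and its restriction to $\widetilde D$ is non-zero.

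Let $N$ be the norm of this restriction under the finite morphism $\widetilde D \to D$, and let $e$ be the degree of this morphism. Then $N$ is a non-zero rational function on the vector space $D$, regular outside $K$. The connected group $T \times \mC^*$ acts on $\widetilde L$ and preserves $\widetilde D$, so $N$ has weight $-e(a\rho + b\alpha_s)$ and degree $-eb$.

Write $N = f_1/f$ with coprime polynomials $f_1$ and $f$. Both are eigenvectors of $T \times \mC^*$. The zero set of $f$ lies in $K \cap D \subset F_v$, and its degree $d$ is positive because $N$ has negative degree. Let $\mu$ be the weight of $f$. Any monomial of $f_1$ expresses $\mu - e(a\rho + b\alpha_s)$ as a sum of $d - eb$ elements of $\Phi(y)$. Therefore $\mu$ is a sum of $d + ea$ elements of $\Phi(y)$.
\done

\textit{Conclusion of the proof.}
Fix a critical pair $(v,s)$ with $\ell(v) = n$, and set $y = sv$. Let $\calB$ be the set of braid pairs of $y$ whose braid vectors lie in $F_y$. It is non-empty by Claim \ref{claim:up}.

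Take a braid factorization of $y$ with braid vector $x \in F_y$. Then $y_1 \neq 1$ by Lemma \ref{lem:adjacent}. Let $\gamma = \alpha_r$ be a left end. We have $x = r.x'$ for a braid vector $x'$ of $ry$, and $x' \notin F_{ry}$ by Claim \ref{claim:short}. So $(ry,r)$ is critical with $\ell(ry) = n$, and Claims \ref{claim:up} and \ref{claim:relation} give b) and c) for $\gamma$. Applying $\iota$ and repeating this argument for $y^{-1}$, we get $y_2 \neq 1$, as well as b) and c) for the right ends.
\end{proof}

A common point of the braid segments imposes strong conditions on the rest of the element.

\begin{lemma} \label{lem:factors}
Let $w = w_1 w_{st} w_2$ be a braid factorization with pair $\{\alpha,\beta\}$. Suppose that the braid segments of $w$ have a common point $z \neq \beta$. Then every inversion of the factor $w_1$ or of the factor $w_2$ lies, together with $\beta$, in a fully commutative factor of $w$.
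\end{lemma}

\begin{proof}
Let $\xi$ be the linear form with $\xi(w_1\alpha_r) = 0$ for $r \in \{s,t\}$ and $\xi(w_1\alpha_r) = 1$ for the other simple reflections $r$. It is negative on the inversions of the factor $w_1$ and positive on those of the factor $w_2$. It vanishes at $\beta$ and at $z$.

One reduced expression of $w_{st}$ has $\beta$ as its first root, and the other has $\beta$ as its last root. So, for $i = 1,2$, adding $\beta$ to the inversions of $w_i$ gives the inversion set of a factor of $w$. On the convex hull of this set, $\xi$ vanishes only at $\beta$. Hence the convex hull does not contain $z$, and the factor has no braid pair.
\end{proof}

\subsection{Obtuse pairs of inversions}

For the rest of this section we assume that $\gog$ has no triple bond.

We use freely that $\Phi(w)$ is \textit{convex}: it contains every root, real or imaginary, which is a positive combination of its elements. An \textit{obtuse pair} of $w$ is a pair $\{\alpha,\beta\} \subset \Phi(w)$ with $(\alpha,\beta) < 0$. Such a pair spans a positive definite plane, since otherwise its cone would contain infinitely many roots. By Remark \ref{rem:roots} i) it is a base of type $A_2$ or $B_2$. In particular,
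\begin{equation} \label{eq:length}
||\alpha + \beta|| = \min(||\alpha||, ||\beta||).
\end{equation}
Since $\langle \alpha,\beta \rangle \langle \beta,\alpha \rangle$ is an integer for all real roots, the number $\cos(\alpha,\beta) = (\alpha,\beta)/(||\alpha||\,||\beta||)$ satisfies
\begin{equation} \label{eq:cos}
\cos(\alpha,\beta) \in \{-\tfrac{1}{\sqrt 2}, -\tfrac12, 0\} \cup [\tfrac12,\infty) \qquad \text{for all } \alpha,\beta \in \Phi(w).
\end{equation}
If $r$ is a simple reflection with $rw > w$, then $\Phi(w) \cup \{-\alpha_r\} = r\Phi(rw)$. This larger set is therefore also convex and satisfies \eqref{eq:cos}. Below, $\epsilon_1,\epsilon_2,\epsilon_3$ denote orthogonal vectors of the same positive norm.

\begin{lemma} \label{lem:ends}
Suppose that $w$ has a reduced expression beginning with $sr$ and a reduced expression ending with $r's'$, where $r$ is adjacent to $s$ and $r'$ is adjacent to $s'$. Suppose also that $rw > w$ and $wr' > w$. Set $\gamma = \alpha_s$ and $\gamma' = -w\alpha_{s'}$. If $\{\gamma,\gamma'\}$ is obtuse and all the other obtuse pairs of $w$ have sum $\theta$, then $\{\gamma,\gamma'\}$ has type $A_2$ and sum $\theta$.
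\end{lemma}

\begin{proof}
Suppose that the conclusion fails. Let $\eta = s\alpha_r$ and $\eta' = -ws'\alpha_{r'}$, which are the inversions next to $\gamma$ and to $\gamma'$ in the two reduced expressions.

We first show that $(\eta,\gamma') < 0$. Set $\lambda = -2\cos(\alpha_s,\alpha_r)$, so that $\lambda \geq 1$ and $\lambda^2 \in \mZ$. The reflection formula gives
\[
\cos(\eta,\gamma') + \cos(-\alpha_r,\gamma') = \lambda \cos(\gamma,\gamma') \leq -\tfrac12.
\]
Assume that $(\eta,\gamma') \geq 0$. By \eqref{eq:cos} we get $(\eta,\gamma') = 0$ and $\lambda\cos(\gamma,\gamma') \geq -1/\sqrt 2$. There are two cases.

Suppose that $\{\gamma,\gamma'\}$ has type $B_2$. Then $\lambda = 1$, and up to positive scalars we can write
\[
\gamma = \epsilon_1 - \epsilon_2, \qquad \alpha_r = \epsilon_2 - \epsilon_3, \qquad \eta = \epsilon_1 - \epsilon_3, \qquad \gamma' = \epsilon_2.
\]
The root $s_{\gamma'}(-\alpha_r)$ lies in $\Phi(w)$ by convexity. It is a positive multiple of $\epsilon_2 + \epsilon_3$, so it forms an obtuse pair with $\gamma$ and another one with $\eta$. These two pairs cannot both have sum $\theta$, a contradiction.

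Suppose that $\{\gamma,\gamma'\}$ has type $A_2$. Then $\lambda \in \{1,\sqrt 2\}$ and $\cos(\alpha_r,\gamma') = \lambda/2$. Hence $r$ fixes $\gamma + \gamma'$, and $r\gamma' \in \Phi(w)$ by convexity. Moreover $r\gamma \neq \gamma'$, because $\cos(\gamma,r\gamma) = 1 - \lambda^2/2 \geq 0$. If $r\gamma \in \Phi(w)$, then $\{r\gamma,r\gamma'\}$ is another obtuse pair with sum $\gamma + \gamma'$, and the conclusion of the lemma holds. So $r\gamma \notin \Phi(w)$. This excludes $\lambda = 1$, where $r\gamma = \eta$. Thus $\lambda = \sqrt 2$, and we can write
\[
\gamma = \epsilon_2 - \epsilon_3, \qquad r\gamma = \epsilon_2 + \epsilon_3, \qquad \gamma' = \epsilon_1 + \epsilon_3,
\]
with $\alpha_r$ and $\eta$ positive multiples of $\epsilon_3$ and $\epsilon_2$. The root $\gamma' - r\gamma = \epsilon_1 - \epsilon_2$ is positive, because $\gamma'$ is not in the span of $\alpha_s$ and $\alpha_r$. It is made negative by $w^{-1}$, because $\gamma' \in \Phi(w)$ and $r\gamma \in \Phi^+ \setminus \Phi(w)$. So it is an inversion forming obtuse pairs with both $\gamma$ and $\eta$, which gives the same contradiction as before.

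Thus $(\eta,\gamma') < 0$, and by symmetry $(\gamma,\eta') < 0$. It follows that $\eta + \gamma' = \theta = \gamma + \eta'$. Set
\[
\kappa = \eta - \gamma = \eta' - \gamma'.
\]
The first expression shows that $\kappa$ lies in the $\alpha_s$-string through $\alpha_r$, so it is a positive root, possibly imaginary. The second shows in the same way that $w^{-1}\kappa$ is negative. Hence $\kappa$ is real and $\kappa \in \Phi(w)$.

Applying \eqref{eq:length} to our three obtuse pairs, we get $||\theta|| \leq \min(||\gamma||,||\gamma'||) = ||\gamma + \gamma'||$. Since $\theta = \gamma + \gamma' + \kappa$, this forces $(\kappa,\gamma + \gamma') < 0$. So $\kappa$ forms an obtuse pair with $\gamma$ or with $\gamma'$. The sum of this pair is not $\theta$, hence the pair is $\{\gamma,\gamma'\}$. But $\kappa \in \{\gamma,\gamma'\}$ gives $\eta = 2\gamma$ or $\eta' = 2\gamma'$, which is absurd.
\end{proof}

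The last assertion of the next lemma is known for simply laced groups \cite{FS} and for affine Weyl groups \cite{CP}.

\begin{lemma} \label{lem:sum}
Suppose that all the braid pairs of $w$ have sum $\theta$. Then every obtuse pair of $w$ has sum $\theta$, and it is a braid pair or has type $A_2$. In particular, a fully commutative element has no obtuse pair.
\end{lemma}

\begin{proof}
By induction on $\ell(w)$, the statement holds for the obtuse pairs which lie in a proper factor. Let $\{\gamma,\gamma'\}$ be an obtuse pair which does not. It consists of the first and the last root of every reduced expression of $w$, so all the other obtuse pairs have sum $\theta$.

Fix a reduced expression, beginning with $sr$ and ending with $r's'$, and say $\gamma = \alpha_s$. If $rw < w$, then $\alpha_r$ is a possible first root, so $\alpha_r = \gamma'$. In this case $w$ begins with $w_{sr}$, and $\{\gamma,\gamma'\}$ is a braid pair. The case $wr' < w$ is symmetric. If $rw > w$ and $wr' > w$, then $r$ is adjacent to $s$ and $r'$ is adjacent to $s'$, so Lemma \ref{lem:ends} applies.

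For the last assertion take $\theta = 0$.
\end{proof}

Given a braid pair $\{\alpha,\beta\}$, let $\Pi$ be the plane that it spans. Let $h$ be the linear form which vanishes on $\Pi^\perp$ and satisfies $h(\alpha) = h(\beta) = 1$. In type $A_2$ we have $h(\rho) = \langle \rho,\alpha \rangle + \langle \rho,\beta \rangle = \langle \rho,\alpha + \beta \rangle$. In type $B_2$, with $\alpha$ long, we have $h(\rho) = 2\langle \rho,\alpha \rangle + \tfrac32 \langle \rho,\beta \rangle$. Therefore, for a real root $\rho$,
\begin{equation} \label{eq:height}
(\rho,\alpha) \geq 0 \ \text{ and } \ (\rho,\beta) \geq 0 \quad \Longrightarrow \quad \rho \perp \Pi \ \text{ or } \ h(\rho) \geq 1.
\end{equation}
For such a root, the equality $h(\rho) = 1$ can only hold in type $A_2$.

\begin{lemma} \label{lem:point}
Let $\{\alpha,\beta\}$ be a braid pair of $w$, and let $z$ be a common point of the braid segments of $w$.
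\begin{itemize}
\item[i)] If $z \neq \beta$, then $\{\alpha,\beta\}$ is the only obtuse pair of $w$ containing $\beta$.
\item[ii)] If $z \notin \{\alpha,\beta\}$, then every other obtuse pair of $w$ has type $A_2$ and sum $\alpha + \beta$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The inversions in $\Pi$ form a positive system of type $A_2$ or $B_2$, whose only obtuse pair is $\{\alpha,\beta\}$. For the remaining inversions apply Lemmas \ref{lem:factors} and \ref{lem:sum}.

ii) By Lemma \ref{lem:sum} it is enough to consider a second braid pair $\{\alpha',\beta'\}$. Its plane $\Pi'$ is different from $\Pi$. Since $z$ is not a root, it is an interior point of both segments. Hence $\Pi + \Pi'$ has dimension $3$, the four roots are distinct, and i) applies to each of them.

Suppose that $\alpha' \perp \Pi$. Then $\Pi + \Pi'$ is positive definite, and its roots form a finite irreducible system of rank $3$. As one of these roots is orthogonal to $\Pi$, the system has type $B_3$ or $C_3$, and $\Pi$ has type $B_2$. Since $\beta'$ is not obtuse with $\alpha$ or $\beta$, up to positive scalars we can write
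\[
\alpha' = \epsilon_3, \qquad \beta' = \epsilon_1 - \epsilon_3, \qquad \{\alpha,\beta\} = \{\epsilon_1 - \epsilon_2, \epsilon_2\}.
\]
By convexity $\epsilon_2 + \epsilon_3$ is an inversion. It is obtuse with $\epsilon_1 - \epsilon_2$, against i). In the same way, $\beta'$ is not orthogonal to $\Pi$.

Since $h(z) = 1$, it now follows from \eqref{eq:height} that $h(\alpha') = h(\beta') = 1$ and that $\{\alpha,\beta\}$ has type $A_2$. The same holds with the two pairs exchanged. Thus the roots $\theta = \alpha + \beta$ and $\theta' = \alpha' + \beta'$ satisfy $\langle \theta',\theta \rangle = \langle \theta,\theta' \rangle = 2$. So all six roots have the same length, and $\theta - \theta'$ is isotropic. The projection of $\alpha'$ to $\Pi$ is a fundamental weight of $A_2$, which is shorter than $\alpha'$. Hence $\Pi + \Pi'$ is positive definite, and $\theta = \theta'$.
\end{proof}

\subsection{End of the proof}

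\begin{proof}[Proof of Theorem \ref{thm:key} without triple bonds]
Suppose that the theorem fails, and let $y$ and $\calB$ be as in Proposition \ref{prop:minimal}. Fix a braid factorization $y = y_1 w_{st} y_2$ with pair $\{\alpha,\beta\} \in \calB$, and fix a point $z_\gamma \in [\alpha,\beta]$ as in c) for each of its ends. Let $\Pi$ and $h$ be as above, and set $\theta = \alpha + \beta$. Let $\gamma$ be a left end and let $\gamma'$ be a right end; they exist by a).

\begin{claim} \label{claim:interior}
\textit{Neither $z_\gamma$ nor $z_{\gamma'}$ belongs to $\{\alpha,\beta\}$.}
\end{claim}

By symmetry it is enough to exclude $z_\gamma = \alpha$. In that case \eqref{eq:excess} reads
\[
(1 - m_\alpha)\alpha = \sum_{\rho \neq \alpha} m_\rho \, \rho.
\]
The right hand side is non-zero because $\sum m_\rho > 1$, so $m_\alpha < 1$. Pairing with $\beta$, we find an inversion other than $\alpha$ which is obtuse with $\beta$. By Lemma \ref{lem:point} i) applied to $y^\gamma$, the only possibility is $\gamma$. The same lemma applied to $y^{\gamma'}$ then gives $z_{\gamma'} = \beta$.

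The prefix of $y$ with inversion set $\Phi(y_1) \cup \{\beta\}$ has the obtuse pair $\{\gamma,\beta\}$. By Lemma \ref{lem:sum} it has a braid factorization, which extends to a second braid factorization of $y$. The new braid pair is a braid pair of $y^{\gamma'}$. Hence it belongs to $\calB$ by b), and its segment contains $z_{\gamma'} = \beta$. So the new pair is $\{\gamma,\beta\}$.

By a), the second factorization has a left end $\gamma_1$. This is a simple root in $\Phi(y_1)$, so it is also a left end of the first factorization. Both $\{\alpha,\beta\}$ and $\{\gamma,\beta\}$ are braid pairs of $y^{\gamma_1}$, and $\gamma \notin \Pi$. Therefore $z_{\gamma_1} = \beta$. Repeating the first paragraph for $\gamma_1$, with $\alpha$ and $\beta$ exchanged, we get $z_{\gamma'} = \alpha$. This contradicts $z_{\gamma'} = \beta$.
\done

Both parts of Lemma \ref{lem:point} now apply to $y^\gamma$ and to $y^{\gamma'}$. Thus every inversion of $y$ other than $\alpha$ and $\beta$ satisfies the hypothesis of \eqref{eq:height}. Moreover, every obtuse pair of $y$ other than $\{\gamma,\gamma'\}$ has sum $\theta$, and it equals $\{\alpha,\beta\}$ or has type $A_2$. In particular, none of its members is orthogonal to $\Pi$.

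\begin{claim} \label{claim:one}
\textit{The pair $\{\gamma,\gamma'\}$ is obtuse, and exactly one of its members is orthogonal to $\Pi$. The factorization has no ends other than $\gamma$ and $\gamma'$.}
\end{claim}

In the relation \eqref{eq:excess} for $z_\gamma$, set $\zeta = \sum_{\rho \perp \Pi} m_\rho\,\rho$. Since $h(z_\gamma) = 1 < \sum m_\rho$, we have $\zeta \neq 0$ by \eqref{eq:height}. The only possible obtuse pair among the summands of $\zeta$ is $\{\gamma,\gamma'\}$, and an obtuse pair spans a positive definite plane. Hence $(\zeta,\zeta) > 0$.

On the other hand $(\zeta,z_\gamma) = 0$, so $(\zeta,z_\gamma - \zeta) < 0$. Some obtuse pair therefore has exactly one member orthogonal to $\Pi$, and the only candidate is $\{\gamma,\gamma'\}$. This characterizes the pair independently of the choice of the two ends, which proves their uniqueness.
\done

\begin{claim} \label{claim:letters}
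\textit{The element $y$ and the roots $\gamma,\gamma'$ satisfy the hypotheses of Lemma \ref{lem:ends}.}
\end{claim}

We first find a reduced expression of $y$ with first root $\gamma$ whose second letter $r$ is adjacent to the first. If $\ell(y_1) \geq 2$, we can start with any reduced expression of $y_1$, since $\gamma$ is the only left end. If $\ell(y_1) = 1$, then $y_1$ is adjacent to $s$ or to $t$: otherwise $y = w_{st}(y_1y_2)$ would be a braid factorization with pair $\{\alpha,\beta\}$, against a). In the same way, we find a reduced expression with last root $\gamma'$ whose second to last letter $r'$ is adjacent to the last. Let $\eta'$ be its second to last root.

Suppose that $ry < y$. Then $\{\gamma,\alpha_r\}$ is an obtuse pair of simple roots. Its sum is not $\alpha + \beta$, because $\gamma \notin \{\alpha,\beta\}$. Hence $\alpha_r = \gamma'$. Being both a first and a last root, $\gamma'$ defines a reflection $s_{\gamma'}$ which permutes $\Phi(y) \setminus \{\gamma'\}$.

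This reflection maps $\{\alpha,\beta\}$ to an obtuse pair not containing $\gamma'$, so it fixes $\theta$. As $(\gamma',\alpha)$ and $(\gamma',\beta)$ are non-negative, we get $\gamma' \perp \Pi$. Moreover $-y\alpha_{r'} = s_{\gamma'}\eta'$ lies in $\Phi(y)$, which means that $yr' < y$.

By symmetry, $yr' < y$ implies $\gamma \perp \Pi$ and $ry < y$. So either inequality would make both $\gamma$ and $\gamma'$ orthogonal to $\Pi$, against Claim \ref{claim:one}. Thus $ry > y$ and $yr' > y$.
\done

By Lemma \ref{lem:ends}, the pair $\{\gamma,\gamma'\}$ has type $A_2$ and sum $\theta \in \Pi$. Then neither $\gamma$ nor $\gamma'$ is orthogonal to $\Pi$, which contradicts Claim \ref{claim:one}.
\end{proof}

\section{The cases of type $G_2$, $G_2^{(1)}$ and $D_4^{(3)}$} \label{sec:G2}

These are the indecomposable diagrams of finite or affine type with a triple bond. Fully commutative elements can now have obtuse pairs, so Lemma \ref{lem:sum} is no longer available. Proposition \ref{prop:minimal} and Lemma \ref{lem:factors} still hold, and the small rank allows a direct argument.

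\begin{proposition}
Theorem \ref{thm:key} holds if $\gog$ is of type $G_2$, $G_2^{(1)}$ or $D_4^{(3)}$.
\end{proposition}

\begin{proof}
Suppose not, and let $y$ and $\calB$ be as in Proposition \ref{prop:minimal}. In type $G_2$ the only element with a braid pair is $w_{st}$ itself, and it violates a). So we may assume that $\gog$ is affine.

By \cite[Theorem 2]{CP}, the inversion set of a fully commutative element of an affine Weyl group contains no positive system of an irreducible parabolic subsystem of rank $2$. By convexity, it contains no two roots at angle $5\pi/6$. This applies to both affine diagrams, since they have the same Weyl group and the same real roots up to positive scalars.

Fix a braid factorization of $y$ with pair $\{\alpha,\beta\} \in \calB$, and let $\Pi$ be its plane. Then $\Pi^\perp$ is spanned by $\delta$. Let $h$ be the linear form with $h(\alpha) = h(\beta) = 1$ and $h(\delta) = 0$. The projections $\bar\rho \in \Pi$ of the real roots form a system of type $G_2$, and those of the inversions of $y$ lie in an open half-plane by Remark \ref{rem:roots} ii).

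Every root of this system in the cone of $\alpha$ and $\beta$ has $h \geq 1$. This is clear if $\{\alpha,\beta\}$ has type $G_2$. If it has type $A_2$, the roots in the cone are $\alpha$, $\beta$, $\alpha + \beta$, $c(2\alpha + \beta)$ and $c(\alpha + 2\beta)$, with $c = 1$ or $c = 1/3$.

By \eqref{eq:excess}, some $\rho \in \Phi(y)$ has $h(\rho) < 1$, so $\bar\rho$ lies outside this cone. Because of the half-plane condition, $\{\alpha,\beta\}$ has type $A_2$, and $\rho$ makes an angle $5\pi/6$ with one of its members, say $\beta$. The projections of all the inversions then lie in the cone of $\bar\rho$ and $\beta$.

By a) there is an end $\gamma \neq \rho$. No fully commutative factor contains both $\rho$ and $\beta$, so Lemma \ref{lem:factors} applied to $y^\gamma$ gives $z_\gamma = \beta$. Since $\beta$ spans an extreme ray of the last cone, every root occurring in \eqref{eq:excess} projects to $\beta$. The coefficients in \eqref{eq:excess} therefore add up to $1$, a contradiction.
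\end{proof}

\end{document}
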